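\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Elementary Running Time Bounds for Perfect Sampling\\ of Infinite Server and Loss Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the running time bounds of Blanchet and Dong for perfect sampling of infinite server queues, loss queues and loss networks with renewal arrivals. Their analysis of the coalescence time rests on a two-parameter large deviations principle in the Quality-Driven (QD) regime and on a Gaussian random field limit in the Quality-and-Efficiency-Driven (QED) regime. We replace both by elementary exponential inequalities, applied in the QED regime after a small change of the service time distribution. A search that runs backwards in time and restarts after each failure takes care of the dependence between trials. The proof needs fewer assumptions than the original. In particular, the QED bound holds for every value of the staffing parameter.
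\end{abstract}

\section{Introduction}

We present an elementary proof of the heavy-traffic bounds that Blanchet and Dong \cite{BD} obtained for their perfect samplers of infinite server and loss systems. Let the arrival rate be proportional to $s$, and suppose for the moment that the service times have all moments. Their first bound says that the stationary infinite server queue is sampled by generating $s^{1+o(1)}$ customers on average. The other two, which carry most of the difficulty, say that the mean coalescence time of the loss system is at most $s^{o(1)}$ in the QD regime and at most $\exp(s^{o(1)})$ in the QED regime. We prove all three, and their network versions, for the same random variables.

Perfect sampling by coupling from the past is due to Propp and Wilson \cite{PW}, and its dominated form to Kendall \cite{Ken}. Murdoch and Takahara \cite{MT} treated loss queues with bounded service times. The sampler of \cite{BD}, which builds on \cite{BD12}, allows unbounded service times. It generates a dominating infinite server queue backwards in time, until it finds a period in which that queue replaces all its customers without exceeding the capacity of the loss system. Later samplers for multi-server queues with renewal input appear in \cite{BDP,BPS}. We know of no proof of the heavy-traffic bounds other than the original one.

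That proof follows Blanchet and Lam \cite{BL}. It divides forward time into blocks of random length and waits for a block on which the whole profile of residual service times stays under an envelope. In the QD regime the probability of this event comes from the sample path large deviations principle of \cite{BCL}, with a separate comparison argument for heavy-tailed interarrival times. In the QED regime it comes from the functional central limit theorem of \cite{PaW}, the Borell--TIS inequality and the Gaussian field estimates of \cite{BL}. Since each block inherits customers from the previous one, the block lengths must then be estimated conditionally on earlier failures.

We keep the idea of repeated trials and make two changes. First, we run the trials backwards in time. A failed trial is abandoned as soon as the failure is seen, and the customers inspected so far cannot affect the queue at earlier times. The next trial therefore starts afresh. Second, we reduce the QED regime to the QD estimate. Lowering the mean service time by about $s^{-1/2}\log s$ creates enough spare capacity for a union bound, and doing so for $s^{1+o(1)}$ customers costs a factor of only $\exp(s^{o(1)})$ in probability.

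Both devices are known in other settings. Restarting when an event about the infinite future is seen to fail is the idea behind Kuczek's break points \cite{Kuc}; see Foss and Zachary \cite{FZ} for a general theory and \cite{CFF} for a related regenerative construction in perfect simulation. Bounding a probability from below by a change of measure is Cram\'er's method \cite[Section 2.2]{DZ}. Our regularity condition on arrivals is the burstiness constraint of Cruz \cite{Cruz}.

The contributions of this paper are the following.

\begin{itemize}
\item[1)] One proof of both coalescence bounds (Theorems \ref{th:qd} and \ref{th:qed}). Its only inputs are the elementary renewal theorem and the inequalities of Lundberg, Chernoff and Cauchy--Schwarz.
\item[2)] Weaker hypotheses and explicit rates. The QD bound needs no non-lattice or continuity assumption, and it is logarithmic for light-tailed service times. The QED bound holds with $s+b\sqrt s$ servers for every real $b$, where \cite{BD} requires $b$ to be large.
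\end{itemize}

The infinite server bound (Theorem \ref{th:inf}) already has an elementary proof in \cite{BD}, and we include a condensed argument along the same lines. We do not alter the samplers, and we use no result of \cite{BD}. Theorem numbers from \cite{BD} refer to the arXiv version of December 2013.

Section \ref{sec:main} defines the model and states the results. Section \ref{sec:search} reduces the coalescence time to the success probability of one trial. Section \ref{sec:perf} proves the three bounds, and the Appendix extends them to networks.

\section{Basic strategy and main results}\label{sec:main}

\subsection{The $GI/GI/\infty$ system}

Let $\{X_n:n\ge1\}$ and $\{V_n:n\ge1\}$ be independent sequences of i.i.d.\ copies of nonnegative random variables $X$ and $V$. In the system of scale $s$, the $n$-th customer, counted backwards from time zero, has \emph{age}
\[
A_n=A_1+(X_1+\dots+X_{n-1})/s
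\]
and is present during $[-A_n,-A_n+V_n)$. The \emph{delay} $A_1\in[0,\infty)$ is independent of the two sequences. We call $\{(A_n,V_n):n\ge1\}$ a \emph{stream}. The steady state is the case where $sA_1$ has the equilibrium distribution of $X$. We allow any delay, and all our upper bounds, including the $O(\cdot)$ and $o(\cdot)$ terms as $s\to\infty$, are uniform in its distribution.

The next assumption is in force throughout. It introduces a window length $L$ that few service times exceed.

\begin{assumption}\label{ass}
The means $\mu=EX$ and $EV$ are positive and finite, and $L=L(s)$ satisfies
\begin{equation}\label{eq:L}
L\to\infty,\qquad L=O(s),\qquad sE[V^2;V\ge L]=o(L).
\end{equation}
\end{assumption}

We write $\rho=EV/\mu$. Two choices of $L$ cover all the cases considered in \cite{BD}.
\begin{itemize}
\item If $EV^q<\infty$ for some $q>2$, take $L=s^{1/(q-1)}$. Then
\[
sE[V^2;V\ge L]\le sL^{2-q}E[V^q;V\ge L]=L\,E[V^q;V\ge L]=o(L).
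\]
\item If $Ee^{\theta V}<\infty$ for some $\theta>0$, take $L=(2/\theta)\log s$. Then
\[
sE[V^2;V\ge L]\le E[V^2e^{\theta V/2}]=O(1).
\]
\end{itemize}

\subsection{Coalescence with the $GI/GI/C/C$ queue}

Let $Q(t)$ be the number of customers present at time $t$, and let $R(t)$ be their largest residual service time, with $R(t)=0$ if there are none. The loss queue receives the same stream and has $C_s$ servers.

\begin{definition}[\cite{BD}, Section 2.2]\label{def:tau}
A time $t<0$ is \emph{admissible} if $R(t)<|t|$ and $Q\le C_s$ throughout $[t,t+R(t)]$. We write $\tau$ for the supremum of the admissible times.
\end{definition}

The loss queue holds a subset of the customers of the infinite server queue. If $t$ is admissible, no customer is blocked during $(t,t+R(t)]$, and all earlier customers have left by the end of this interval. The two systems therefore agree at time $t+R(t)$. The quantity written $E^s_\pi\tau$ in \cite{BD} is $E|\tau|$ in steady state.

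\subsection{Main result for the $GI/GI/\infty$ system}

We recall the index $\kappa$ at which the infinite server sampler of \cite{BD} stops. Fix $a\in(0,\mu)$ and $m>0$. With $\max\emptyset=0$, put
\[
\kappa(V)=1+\max\{n\ge1:V_{n+1}>an/s\}.
\]
Let $S_n=\sum_{i\le n}(a-X_i)$ and $\Gamma_0=0$, and for $l\ge1$ let
\[
\Delta_l=\inf\{n\ge\Gamma_{l-1}:S_n\le-ms\},\qquad
\Gamma_l=\inf\{n\ge\Delta_l:S_n\ge S_{\Delta_l}+ms\}.
\]
Put $\kappa(A)=\Delta_l$ for the first $l$ with $\Gamma_l=\infty$, and $\kappa=\max\{\kappa(A),\kappa(V)\}$. For $n\ge\kappa$ we have $V_{n+1}\le an/s\le A_{n+1}$, so only the first $\kappa$ customers can be present at time zero. When $X$ is heavy-tailed, \cite{BD} builds $S_n$ from truncated interarrival times whose mean still exceeds $a$. Our proof covers either version.

\begin{theorem}\label{th:inf}
We have $E\kappa=O(sL)$. In particular,
\begin{itemize}
\item[(1)] $E\kappa=O(s^{q/(q-1)})$ if $EV^q<\infty$ for some $q>2$;
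\item[(2)] $E\kappa=O(s\log s)$ if $Ee^{\theta V}<\infty$ for some $\theta>0$.
\end{itemize}
\end{theorem}

\subsection{Strategy and main results for the $GI/GI/C/C$ system}

The QD regime of \cite{BD} has $\rho<1$ and $C_s=s$. It is a special case of the following theorem.

\begin{theorem}\label{th:qd}
If $\liminf C_s/s>\rho$, then
\[
E|\tau|=O(L).
\]
In particular, if $V$ has all moments, then $E|\tau|=o(s^\delta)$ for every $\delta>0$.
\end{theorem}

The QED regime has $\rho=1$ and $C_s=s+b\sqrt s$. Theorem 3 of \cite{BD} assumes that $V$ has a continuous distribution function. We need only that $V$ is not constant.

\begin{theorem}\label{th:qed}
Suppose that $EX^2<\infty$, that $V$ is not almost surely constant, and that $C_s\ge\rho s+b\sqrt s$ for some $b\in\mathbb R$. Then
\[
E|\tau|\le\exp\big(O(L\log^2s)\big).
\]
In particular, if $V$ has all moments, then in steady state $\log E|\tau|=o(s^\delta)$ for every $\delta>0$.
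\end{theorem}

In each theorem the second statement follows from the first by taking $L=s^{1/(q-1)}$ with $1/(q-1)<\delta$.

\begin{remark}
The age of any customer present at time zero is a lower bound for $|\tau|$. In steady state this gives $E|\tau|\ge E[A_1;V_1>A_1]\ge c/s$ for some $c>0$, so only the upper bound on $\log E|\tau|$ is at issue. It also shows that the order $\log s$ in Theorem \ref{th:qd} is attained. For exponential $X$ and $V$ with $\mu=1$, the number of customers present with age above $\rho\log s$ is Poisson with mean $\rho$, so $E|\tau|\ge(1-e^{-\rho})\rho\log s$.
\end{remark}

To prove the two theorems we define an event, ``the stream is good'', on which $-L$ is admissible. If its probability is at least $p$ for every delay, then restarting gives $E|\tau|\le4L/p$. It remains to show that $p\to1$ in the QD regime and that $p\ge\exp(-O(L\log^2s))$ in the QED regime.

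\subsection{Extension to loss networks}

A loss network has a fixed finite set of stations and a fixed finite set of routes. The routes receive independent streams, each with its own distributions of $X$ and $V$. A customer needs one server at every station of its route for its whole service time. Station $j$ has $C_{j,s}$ servers, and $\rho_j$ denotes the sum of the loads $EV/EX$ of the routes that use it. Define $\tau'$ as in Definition \ref{def:tau}, with $R(t)$ taken over all routes and the capacity constraint imposed at every station. The next result contains Theorems 4--6 of \cite{BD}.

\begin{theorem}\label{th:net}
Suppose that every route satisfies Assumption \ref{ass} with the same $L$.
\begin{itemize}
\item[(1)] The index $\kappa$ of each route has mean $O(sL)$.
\item[(2)] If $\liminf C_{j,s}/s>\rho_j$ for all $j$, then $E|\tau'|=O(L)$.
\item[(3)] Suppose that $EX^2<\infty$ on every route and $C_{j,s}\ge\rho_js+b_j\sqrt s$ for all $j$. If the $b_j$ are large enough, or if no route has constant service times, then $E|\tau'|\le\exp(O(L\log^2s))$.
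\end{itemize}
\end{theorem}

\section{Details of the backward search}\label{sec:search}

From now on we measure time in units of $\mu$, so that $EX=1$ and $EV=\rho$. This preserves \eqref{eq:L}. We always take $s$ large enough, and in particular $L\ge1$.

Let $N(t)=\#\{n:A_n\le t\}$. A delay can only decrease $N(t)$, so the elementary renewal theorem gives a constant $K$, depending only on the law of $X$, such that
\begin{equation}\label{eq:renewal}
EN(t)\le Kst\qquad\text{for all }t\ge1.
\end{equation}

\begin{definition}
Customer $n$ is \emph{recent} if $A_n\le2L$, and \emph{long} if $V_n\ge\max\{L,A_n/2\}$. There is an \emph{overflow} if at some instant more than $C_s$ recent customers are present. The stream is \emph{good} if it has no overflow and no long customer.
\end{definition}

We test for goodness by inspecting the recent customers together, and then the others in order of age. The test fails at depth
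\[
\sigma=\inf\{t\ge2L:\text{there is an overflow, or a long customer with }A_n\le t\}.
\]
Thus $\sigma=\infty$ exactly when the stream is good, and the event $\{\sigma\le t\}$ is determined by the customers of age at most $t$. The first lemma shows that long customers are rare and that failures are found quickly.

\begin{lemma}\label{lm:long}
The expected number of long customers is $o(1)$, and $E[\sigma;\sigma<\infty]\le3L$.
\end{lemma}

\begin{proof}
Let $D$ be the sum of the service times of the long customers. Take $V$ independent of the arrivals. By \eqref{eq:renewal} and \eqref{eq:L},
\[
ED=\sum_nE[V;\,V\ge L,\ A_n\le2V]=E[V\,N(2V);V\ge L]\le2KsE[V^2;V\ge L]=o(L).
\]
There are at most $D/L$ long customers. Each has age at most $2D$, so $\sigma\le2L+2D$ whenever $\sigma$ is finite.
\end{proof}

\begin{lemma}\label{lm:restart}
If the stream is good with probability at least $p>0$ for every delay, then $E|\tau|\le4L/p$.
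\end{lemma}

\begin{proof}
Suppose first that the stream is good. A customer who is not recent leaves before time $-A_n/2<-L$. Hence only recent customers are present on $[-L,0]$, and $Q\le C_s$ there. The finitely many recent customers all have $V_n<L$, so $R(-L)<L$. Thus $-L$ is admissible.

If the stream is not good, delete the customers of age at most $\sigma$ and move the time origin to $-\sigma$. Let $\nu$ be the first remaining index. The event $\{\nu\le n\}=\{\sigma<A_n\}$, and the values of $\sigma$ and $\nu$ on it, are determined by $A_1,\dots,A_n$ and $V_1,\dots,V_{n-1}$. These variables are independent of $\{(X_k,V_k):k\ge n\}$. So, conditionally on the failure, on the deleted customers and on $A_\nu$, the remaining customers form a stream with delay $A_\nu-\sigma$.

Repeat the test until a good stream appears. The $k$-th test takes place with probability at most $(1-p)^{k-1}$. Given that it takes place, it moves the origin by at most $3L$ on average, by Lemma \ref{lm:long}. The search therefore ends almost surely, and the total shift $\Sigma$ satisfies $E\Sigma\le3L/p$.

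All deleted customers arrive at or after time $-\Sigma$, so they do not affect $Q$ or $R$ before that time. By the first paragraph, $t=-\Sigma-L$ satisfies $t+R(t)<-\Sigma$ and is admissible for the original stream. Hence $E|\tau|\le3L/p+L$.
\end{proof}

\section{Performance analysis}\label{sec:perf}

We use two textbook inequalities.
\begin{itemize}
\item \emph{Lundberg's inequality} (see \cite{King}). If $Y_1,Y_2,\dots$ are i.i.d., $\theta>0$ and $Ee^{\theta Y_1}\le1$, then
\[
P\Big(\sup_{k\ge0}(Y_1+\dots+Y_k)>x\Big)\le e^{-\theta x}\qquad(x\ge0).
\]
If $Y_1$ is bounded above and has a finite negative mean, then $Ee^{\theta Y_1}<1$ for all small $\theta>0$, because the right derivative at $\theta=0$ is $EY_1$.
\item \emph{Chernoff's inequality} (see \cite[Theorems 2.1 and 2.8]{JLR}). If $Z$ is a finite sum of independent indicators, then
\[
P(Z\ge EZ+x)\le\exp\big(-x^2/(2EZ+x)\big)\qquad(x>0).
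\]
\end{itemize}

\subsection{Termination time of the infinite server sampler (Proof of Theorem \ref{th:inf})}

If $V_{n+1}>an/s$ and $n>sL/a$, then $V_{n+1}\ge L$. Therefore
\[
E\kappa(V)\le1+\frac{sL}a+\sum_{n\ge1}nP\Big(V\ge L,\ n<\frac{sV}a\Big)
\le1+\frac{sL}a+\frac{s^2}{a^2}E[V^2;V\ge L]=O(sL).
\]

For $\kappa(A)$, fix $\theta>0$ with $\phi=Ee^{\theta(a-X)}<1$, so that $P(S_k\ge x)\le\phi^ke^{-\theta x}$ for all real $x$. The steps of the walk are at most $a$, so $S_{\Gamma_{l-1}}\le a$ whenever $\Gamma_{l-1}$ is finite. By the strong Markov property, given $\Gamma_{l-1}<\infty$, the descent time $\Delta_l-\Gamma_{l-1}$ has mean at most
\[
\sum_{k\ge0}P(S_k>-ms-a)\le\sum_{k\ge0}\min\{1,\phi^ke^{\theta(ms+a)}\}=O(s).
\]
Under the same conditioning, both $P(\Gamma_l<\infty)$ and $E[\Gamma_l-\Delta_l;\Gamma_l<\infty]$ are at most
\[
\beta=\sum_{k\ge1}kP(S_k\ge ms)=O(e^{-\theta ms}).
\]
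Summing over $l$ gives $E\kappa(A)\le\sum_{l\ge1}\beta^{l-1}(O(s)+\beta)=O(s)$. \qed

\subsection{Coalescence time of the loss system (Proofs of Theorems \ref{th:qd} and \ref{th:qed})}

It remains to control overflows. We use a tolerance $\epsilon\in(0,1]$, chosen in one of two ways.
\begin{description}
\item[Case 1 (QD).] $\epsilon$ does not depend on $s$.
\item[Case 2 (QED).] $EX^2<\infty$ and $\epsilon=s^{-1/2}\log s$.
\end{description}
Call the arrivals \emph{regular} if every interval $J\subset[0,2L]$ contains at most $(1+\epsilon)s|J|+\epsilon s$ of the ages $A_n$, counted with multiplicity. Here $|J|$ is the length of $J$. If the arrivals are regular, there are at most $5sL$ recent customers.

\begin{lemma}\label{lm:regular}
In both cases the arrivals are regular with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Put $Y_i=1-(1+\epsilon)X_i$. Suppose that $J$ violates the condition, and let $A_n,\dots,A_{n+k}$ be the ages in $J$. Then $A_n\le2L$ and $s|J|\ge X_n+\dots+X_{n+k-1}$, so
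\[
Y_n+\dots+Y_{n+k-1}>\epsilon s-1.
\]
The variables $Y_n,Y_{n+1},\dots$ are independent of $A_n$. Summing Lundberg's inequality over $n$ gives
\[
P(\text{the arrivals are not regular})\le EN(2L)\,e^{-\theta(\epsilon s-1)}=O(s^2)\,e^{-\theta(\epsilon s-1)}
\]
for any $\theta>0$ with $Ee^{\theta Y_1}\le1$. In Case 1 there is a fixed such $\theta$, since $Y_1\le1$ and $EY_1=-\epsilon$. In Case 2, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
\[
Ee^{\theta Y_1}\le e^\theta\big(1-\theta(1+\epsilon)+2\theta^2EX^2\big)\le\exp\big(-\theta\epsilon+2\theta^2EX^2\big).
\]
So we may take $\theta=\epsilon/(2EX^2)$, and then $\theta\epsilon s=(\log^2s)/(2EX^2)$. In both cases the bound tends to zero.
\end{proof}

Once the arrivals are regular, the overflow estimate depends on the service distribution only through its mean. This is what will allow us to change that distribution.

\begin{lemma}\label{lm:overflow}
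Fix regular arrivals, and give the recent customers i.i.d.\ service times with any distribution of mean $r\le\rho$. If
\begin{equation}\label{eq:room}
C_s\ge rs+(\rho+2)\epsilon s,
\end{equation}
then an overflow has probability at most $5sL\exp(-\epsilon^2s/(4\rho+3))$, which is $o(1)$ in both cases.
\end{lemma}

\begin{proof}
Let $V'$ have the given distribution and let $t\in[0,2L]$. The number $Z$ of recent customers present at time $-t$ is a sum of independent indicators. By regularity,
\[
EZ=\sum_{n:\,t\le A_n\le2L}P(V'>A_n-t)
=E\,\#\{n:A_n\in[t,t+V')\cap[0,2L]\}\le(1+\epsilon)sr+\epsilon s.
\]
Hence $EZ\le C_s-\epsilon s$ and $EZ\le(2\rho+1)s$. Chernoff's inequality with $x=\epsilon s$ gives $P(Z>C_s)\le\exp(-\epsilon^2s/(4\rho+3))$. An overflow can begin only when a recent customer arrives, and there are at most $5sL$ such instants.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:qd}}

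Fix $\epsilon$ so small that \eqref{eq:room} holds with $r=\rho$ for all large $s$. By Lemmas \ref{lm:long}, \ref{lm:regular} and \ref{lm:overflow}, the stream is good with probability $1-o(1)$, uniformly in the delay. Lemma \ref{lm:restart} gives $E|\tau|=O(L)$. \qed

\subsubsection{Proof of Theorem \ref{th:qed}}

Take $\epsilon=s^{-1/2}\log s$. We lower the mean service time of the recent customers until \eqref{eq:room} holds. Let
\[
f(v)=P(V>\rho)-I(v>\rho),\qquad d=E(V-\rho)^+,\qquad h=(\rho+3)\epsilon/d.
\]
Here $d>0$ because $V$ is not constant, and $h\le1$ for large $s$. We have $|f|\le1$, $Ef(V)=0$ and $E[Vf(V)]=-d$. So $(1+hf(v))P(V\in dv)$ is a probability distribution with mean $r=\rho-(\rho+3)\epsilon$. It satisfies \eqref{eq:room} for large $s$, whatever the value of $b$, because
\[
rs+(\rho+2)\epsilon s=\rho s-\sqrt s\log s\le C_s.
\]

Define a probability measure $\tilde P$ by
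\[
\frac{d\tilde P}{dP}=\Lambda=\prod_{n:\,A_n\le2L}\big(1+hf(V_n)\big).
\]
Under $\tilde P$ the arrivals keep their law. Given the arrivals, the service times are independent, with the new distribution for recent customers and the old one for the others. Since $1+hf\le2$, the probability that a given customer is long at most doubles.

Let $G$ be the event that the arrivals are regular and the stream is good. Lemmas \ref{lm:long}, \ref{lm:regular} and \ref{lm:overflow} now give $\tilde P(G)=1-o(1)\ge1/2$. Since $E(1+hf(V))^2\le1+h^2$, the Cauchy--Schwarz inequality yields
\[
\tfrac14\le\big(E[\Lambda;G]\big)^2\le P(G)\,E[\Lambda^2;\text{the arrivals are regular}]\le P(G)\,(1+h^2)^{5sL}.
\]
Thus, for every delay, the stream is good with probability at least
\[
p=\tfrac14\exp(-5sLh^2)=\exp\big(-O(L\log^2s)\big).
\]
Lemma \ref{lm:restart} completes the proof. \qed

\appendix

\section{Proof of Theorem \ref{th:net}}

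Part (1) is Theorem \ref{th:inf} for each route. For the other parts we divide the servers among the routes, as in \cite{BD}. A route of load $\rho$ receives the capacity $C_s=(\rho+\eta)s$ in part (2), with $\eta>0$ small. In part (3) it receives $C_s=\rho s+b\sqrt s$, where $b=\min_jb_j/n_j$ and $n_j$ is the number of routes using station $j$ (unused stations are ignored). For large $s$, the capacities of the routes using station $j$ add up to at most $C_{j,s}$. Hence $-L$ is admissible for the network if the stream of every route is good.

Run the search of Lemma \ref{lm:restart} with $\sigma=\min_l\sigma^{(l)}$, where $\sigma^{(l)}$ is the failure depth of route $l$. By Lemma \ref{lm:long},
\[
E[\sigma;\sigma<\infty]\le\sum_lE[\sigma^{(l)};\sigma^{(l)}<\infty]=O(L).
\]
For any indices $k_l$, the event $\{\sigma<\min_lA^{(l)}_{k_l}\}$ and the value of $\sigma$ on it are determined by the first $k_l$ ages and the first $k_l-1$ service times of each route $l$. So after a failure, given the deleted customers and the new delays, the routes again carry independent streams. If route $l$ is good with probability at least $p_l$ for every delay, the proof of Lemma \ref{lm:restart} gives
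\[
E|\tau'|=O\Big(L\Big/\prod_lp_l\Big).
\]
Goodness does not depend on the time unit, so each $p_l$ can be estimated with $EX=1$. The proofs of Theorems \ref{th:qd} and \ref{th:qed} supply the required estimates, except for a route in part (3) with constant service time $V=\rho$.

Such a route has no long customer once $L>\rho$. Let $c=\lfloor\rho s+b\sqrt s\rfloor$ and split $X_1,X_2,\dots$ into blocks of $c$ terms. Call a block \emph{balanced} if all partial sums of the $X_i-1$, starting from the beginning of the block, have absolute value at most $(c-\rho s)/3$. Suppose that $b>(18\rho\operatorname{Var}X)^{1/2}$. By Kolmogorov's maximal inequality, a block is unbalanced with probability at most $9c\operatorname{Var}X/(c-\rho s)^2$, which is below $1/2$ for large $s$.

The first $g=\lfloor2L/\rho\rfloor+1$ blocks are therefore all balanced with probability at least $2^{-g}$. On this event, any $c$ consecutive $X_i$ from these blocks sum to at least $\rho s$, because their centered sum is a signed sum of at most three such partial sums. It follows that $A_{gc+1}\ge g\rho>2L$, so all recent customers have index at most $gc$. It also follows that $A_{n+c}-A_n\ge\rho$ whenever $n+c\le gc$, so no $c+1$ recent customers are present together. The route is thus good with probability at least $2^{-g}=\exp(-O(L))$. \qed

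\begin{thebibliography}{99}

\bibitem{BCL} Blanchet, J., Chen, X. and Lam, H. (2014). Two-parameter sample path large deviations for infinite-server queues. {\em Stoch. Syst.} {\bf 4,} 206--249.

\bibitem{BD12} Blanchet, J. and Dong, J. (2012). Sampling point processes on stable unbounded regions and exact simulation of queues. In {\em Proc. 2012 Winter Simulation Conference}. arXiv:1212.5635.

\bibitem{BD} Blanchet, J. and Dong, J. (2015). Perfect sampling for infinite server and loss systems. {\em Adv. Appl. Prob.} {\bf 47,} 761--786. arXiv:1312.4088.

\bibitem{BDP} Blanchet, J., Dong, J. and Pei, Y. (2018). Perfect sampling of GI/GI/c queues. {\em Queueing Syst.} {\bf 90,} 1--33.

\bibitem{BL} Blanchet, J. and Lam, H. (2014). Rare-event simulation for many-server queues. {\em Math. Oper. Res.} {\bf 39,} 1142--1178. arXiv:1201.3422.

\bibitem{BPS} Blanchet, J., Pei, Y. and Sigman, K. (2019). Exact sampling for some multi-dimensional queueing models with renewal input. {\em Adv. Appl. Prob.} {\bf 51,} 1179--1208. arXiv:1512.07284.

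\bibitem{CFF} Comets, F., Fern\'andez, R. and Ferrari, P. A. (2002). Processes with long memory: regenerative construction and perfect simulation. {\em Ann. Appl. Prob.} {\bf 12,} 921--943.

\bibitem{Cruz} Cruz, R. L. (1991). A calculus for network delay, Part I: Network elements in isolation. {\em IEEE Trans. Inf. Theory} {\bf 37,} 114--131.

\bibitem{DZ} Dembo, A. and Zeitouni, O. (1998). {\em Large Deviations Techniques and Applications}, 2nd edn. Springer, New York.

\bibitem{FZ} Foss, S. and Zachary, S. (2013). Stochastic sequences with a regenerative structure that may depend both on the future and on the past. {\em Adv. Appl. Prob.} {\bf 45,} 1083--1110. arXiv:1212.1475.

\bibitem{JLR} Janson, S., {\L}uczak, T. and Ruci\'nski, A. (2000). {\em Random Graphs}. Wiley, New York.

\bibitem{Ken} Kendall, W. S. (1998). Perfect simulation for the area-interaction point process. In {\em Probability Towards 2000}, Springer, New York, 218--234.

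\bibitem{King} Kingman, J. F. C. (1964). A martingale inequality in the theory of queues. {\em Proc. Camb. Phil. Soc.} {\bf 60,} 359--361.

\bibitem{Kuc} Kuczek, T. (1989). The central limit theorem for the right edge of supercritical oriented percolation. {\em Ann. Prob.} {\bf 17,} 1322--1332.

\bibitem{MT} Murdoch, D. J. and Takahara, G. (2006). Perfect sampling for queues and network models. {\em ACM Trans. Model. Comput. Simul.} {\bf 16,} 76--92.

\bibitem{PaW} Pang, G. and Whitt, W. (2010). Two-parameter heavy-traffic limits for infinite-server queues. {\em Queueing Syst.} {\bf 65,} 325--364.

\bibitem{PW} Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. {\em Random Structures Algorithms} {\bf 9,} 223--252.

\end{thebibliography}

\end{document}
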